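\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\QB}{\mathcal{QB}}
\newcommand{\U}{\mathrm U}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dir}{dir}

\begin{document}

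\title[Generalized Weyl modules and wall crossing]
{Generalized Weyl modules for twisted current algebras via wall crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Feigin--Makedonskyi theorem on the dimensions, characters and filtrations of
generalized Weyl modules for twisted current algebras. We let the weight of the module be real and derive the theorem
from one exact sequence, attached to the crossing of a wall. The argument needs no case-by-case computations and no previously
known dimension formula. It also gives the dimension formula in type $A_{2n}^{(2)}$.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a complex affine Kac--Moody algebra $\fg^{af}=\bigoplus_{k\in\bZ}\fg(k)$ and the simple Lie algebra
$\fg_0=[\fg(0),\fg(0)]=\fn_-\oplus\fh\oplus\fn_+$. In type $A_{2n}^{(2)}$ the grading is chosen so that $\fg_0$ is of type $B_n$.
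The (twisted) current algebra $\fg^{af}_{\ge0}=\fg_0\oplus\bigoplus_{k>0}\fg(k)$ contains the subalgebra
$\fn^{af}=\fn_+\oplus\bigoplus_{k>0}\fg(k)$. We write $\Delta=\Delta_+\sqcup\Delta_-$, $W$ and $X$ for the root system, the Weyl group and the
weight lattice of $\fg_0$, and $X_+$, $X_-$ for the dominant and antidominant weights. The simple roots, fundamental weights and longest element
are $\al_i$, $\om_i$ and $w_0$. For each real root $\be$ of $\fg^{af}$ we choose a root vector $e_\be$. The root space of the
imaginary root $k\delta$ is $\fh_{k\delta}$.

For $\la\in X_+$ the classical Weyl module $W(\la)$ (see \cite{CFS,FK}) is generated over $\fg^{af}_{\ge0}$ by a vector $v$ of weight $\la$
subject to
\[
\fh_{k\delta}v=0\ \ (k\ge1),\qquad e_{\al+k\delta}v=0\ \ (k\ge0),\qquad e_{-\al}^{\langle\la,\al^\vee\rangle+1}v=0,
\]
where $\al$ runs over $\Delta_+$.

Suppose that $\fg^{af}$ is not of type $A_{2n}^{(2)}$. Then the real roots are $\al+k\len(\al)\delta$ with $\al\in\Delta$, $k\in\bZ$.
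In the twisted types $\len(\al)$ is the squared length of $\al$ divided by that of a short root. In the untwisted types $\len(\al)=1$.
Put $\widehat\al=\al$ for $\al\in\Delta_+$ and $\widehat\al=\al+\len(\al)\delta$ for $\al\in\Delta_-$.
The following modules were introduced by Feigin and Makedonskyi \cite{FM1,FM2}.

\begin{definition}\label{def:W}
The generalized Weyl module $W_\mu$, $\mu\in X$, is the $\fn^{af}$-module with one generator $v$ and the relations
\[
\fh_{k\delta}v=0\ \ (k\ge1),\qquad e_{\widehat\al}^{\,\max(0,-\langle\mu,\al^\vee\rangle)+1}v=0\ \ (\al\in\Delta).
\]
In its character $\ch W_\mu$ the generator contributes $x^\mu$, and $x^\delta=q$.
\end{definition}

Let $E_\la(x,q,t)$ be the nonsymmetric Macdonald polynomials. Our goal is a new proof of the main theorem of \cite{FM2},
whose untwisted case is in \cite{FM1}.

\medskip

\noindent{\bf Theorem A}. Suppose that $\fg^{af}$ is not of type $A_{2n}^{(2)}$. For $\la\in X_-$ and $\si\in W$ the following hold.
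\begin{enumerate}
\item $\dim W_{\si\la}=\dim W_\la$.
\item $\ch W_{w_0\la}=w_0E_\la(x,q^{-1},\infty)$.
\item If $\langle\la,\al_i^\vee\rangle<0$, then $W_{\si\la}$ has a filtration whose subquotients are isomorphic to modules
$W_{\kappa(\la+\om_i)}$, $\kappa\in W$. They are indexed by the set $\QB(\si,-\om_i)$ of quantum alcove paths, $\kappa$ being the
final direction of the path, and there are $\dim W(\om_i)$ of them.
\end{enumerate}

\medskip

In type $A_{2n}^{(2)}$ we obtain the analogues of (1) and (3) and recover the formula
\begin{equation}\label{A2dim}
\dim W(m_1\om_1+\dots+m_{n-1}\om_{n-1}+2m_n\om_n)=\prod_{i=1}^n\binom{2n+1}{i}^{m_i}
\end{equation}
of \cite{FM2}.

The proof in \cite{FM2} bounds the character from both sides. The upper bound uses a special reduced decomposition of a translation
and separate computations for the affine algebras of small rank. The lower bound comes from a degeneration of untwisted Weyl modules.
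The two bounds are matched by means of Ion's theorem \cite{I} and the known dimensions of classical Weyl modules (see \cite{CL,FL,FK}).
In the untwisted types, Kato \cite{Kat} realized the modules $W_\mu$ on semi-infinite Schubert varieties, and Nomoto \cite{No} related their characters
to extremal weight modules. Both works build on the structure theory of Weyl modules. We know of no other proof of Theorem A in the twisted case.

We define a module $M_\xi$ for every \emph{real} weight $\xi$, so that $M_\mu=W_\mu$ for $\mu\in X$. It changes only when $\xi$ crosses a wall.
If $\xi$ is a generic point of a wall and $\xi^-=(1-\varepsilon)\xi$, then either $M_\xi=M_{\xi^-}$ or there is an exact sequence
\begin{equation}\label{seq}
0\to M_{s_\be\xi^-}\to M_\xi\to M_{\xi^-}\to0 .
\end{equation}
The proof of Theorem A consists of three steps.
\begin{itemize}
\item One growth estimate (Proposition \ref{growth}) replaces all the rank two computations. Together with an $\mathfrak{sl}_2$ argument,
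it gives \eqref{seq} except for the injectivity.
\item A kernel of the first map would make the character smaller than a certain sum over paths, and the defect would persist as $\xi\to\infty$.
But both have the same limit, a Poincar\'e--Birkhoff--Witt product. So no separate lower bound is needed.
\item By \eqref{seq}, the modules $W_{\si\la}$ and $W_{\si s_i\la}$ are extensions of the same two modules, in opposite orders. This gives (1).
Parts (2) and (3) follow by iterating \eqref{seq}.
\end{itemize}
Apart from basic Lie theory \cite{Kac} we use two results. One is the Orr--Shimozono formula \cite{OS}, which serves, as in \cite{FM2}, to recognize
the Macdonald polynomial in (2). The other is the normality of Schubert varieties of groups of rank two, and it can be avoided (Remark \ref{normal}).

Several ideas are borrowed. The modules $M_\xi$ and the sequence \eqref{seq} are versions of the modules with characteristics and of the decomposition
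procedure of \cite{FM1,FM2}, which also use rank two subalgebras and a description of the quantum Bruhat graph by pairs of roots.
The growth estimate adapts Polo's proof \cite{P} of Joseph's presentation of Demazure modules \cite{J}. Its use for non-integral weights is close in spirit
to the interpretation of Lakshmibai--Seshadri paths by rational vanishing orders \cite{CFL}. The function $F$ of Subsection \ref{rays} is modelled on quantum
Lakshmibai--Seshadri paths \cite{LNSSS2}, and Lemma \ref{demazure} is an analogue of the Demazure type formulas of \cite{Li,Kat}.

Section \ref{comb} contains the combinatorics. In Section \ref{modules} we prove \eqref{seq}, Theorem A and \eqref{A2dim}, using two lemmas about
subalgebras of rank one and two. These lemmas are proved in Section \ref{low}.

\section{Alcove paths and the Orr--Shimozono formula}\label{comb}

\subsection{Edge roots}
The type of $\fg^{af}$ is arbitrary unless we say otherwise. Let $R$ and $R_+$ be the sets of real and of positive real roots, $\widehat Q$ the
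affine root lattice and $\widehat Q_+$ its positive cone. Put $V=X\otimes\bR$, and let $V_-$ be the open antidominant chamber. We write $\nu\in\widehat Q$
as $\bar\nu+\deg(\nu)\delta$ with $\bar\nu\in V$, and extend the invariant inner product of $V$ by $(\delta,\cdot)=0$.
The affine Weyl group $W^a$ acts linearly on $\widehat Q$. We let it act on $V$ through $W$, so that translations act trivially.
For $\be\in R$ and $\xi\in V$ put
\[
m_\be(\xi)=-\langle\xi,\be^\vee\rangle=-\frac{2(\xi,\be)}{(\be,\be)},\qquad\text{so that}\qquad s_\be\xi=\xi+m_\be(\xi)\bar\be .
\]
The symbol $[P]$ is $1$ if the statement $P$ is true and $0$ otherwise.

In type $A_{2n}^{(2)}$ the real roots are $\al+k\delta$ for $\al\in\Delta$ and $2\al+(2k+1)\delta$ for short $\al$.
In this type we put $\widehat\al=\al$ for positive $\al$, $\widehat\al=\al+\delta$ for long negative $\al$, and $\widehat\al=2\al+\delta$ for short negative $\al$.
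In all types we call the roots $\widehat\al$ \emph{minimal}. The list of roots shows that for a minimal root $\be$
\begin{equation}\label{minimal}
\text{a root } c\be+d\delta\ne\pm\be \text{ is positive if and only if } d>0 .
\end{equation}

Let $\xi\in V$ be regular, that is, orthogonal to no root in $\Delta$. Put
\[
R(\xi)=\{\be\in R_+: m_\be(\xi)>0\},\qquad S(\xi,\be)=\{\ga\in R(\xi): -s_\be\ga\in R(\xi)\}.
\]
If $\be\in R(\xi)$, then $\be\in S(\xi,\be)$. We call $\be\in R(\xi)$ an \emph{edge root} of $\xi$ if $S(\xi,\be)=\{\be\}$.
Part (iii) below is a form of the diamond lemma (cf.\ \cite{LNSSS1}).

\begin{lem}\label{edge}
Let $\xi$ be regular and $\be\in R(\xi)$.

$(i)$ If $\be$ is an edge root, then it is minimal. If $\be$ is minimal and $\ga\in S(\xi,\be)\setminus\{\be\}$, then $\bar\ga\notin\bR\bar\be$.

$(ii)$ If $\Phi\subset R$ is stable under $-1$ and $s_\be$, then
\[
|S(\xi,\be)\cap\Phi|=\sum_{\ga\in\Phi,\ (\xi,\ga)<0}\big([\ga>0]-[s_\be\ga>0]\big).
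\]

$(iii)$ Let $\al\in R(\xi)$ be a simple affine root and $s=s_\al$. Then $\al$ is an edge root of $\xi$ and $sR(s\xi)=R(\xi)\setminus\{\al\}$.
If $\be\ne\al$, then $\be$ is an edge root of $\xi$ if and only if $s\be$ is an edge root of $s\xi$ and $m_\al(s_\be\xi)>0$.
\end{lem}
\begin{proof}
$(i)$ If $\be$ is not minimal, then $\be=c\be_0+d\delta$ with $\be_0$ minimal and $c,d>0$. Then $-s_\be\be_0=\be_0+(2d/c)\delta$, so $\be_0\in S(\xi,\be)$.
If $\be$ is minimal and $\ga=c\be+d\delta\neq\be$ is positive, then $-s_\be\ga=c\be-d\delta$ is negative by \eqref{minimal}.

$(ii)$ Let $I$ be the finite set of $\ga\in\Phi$ with $\ga>0>s_\be\ga$. The nonzero terms come from $\pm I$, and the sum equals
$|I\cap R(\xi)|-|I\setminus R(\xi)|$. The map $\ga\mapsto-s_\be\ga$ is an involution of $I$, and $\ga-s_\be\ga$ is a positive multiple of $\be$.
Hence this map sends $I\setminus R(\xi)$ into $I\cap R(\xi)$. The complement of the image is $S(\xi,\be)\cap\Phi$.

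$(iii)$ The reflection $s$ permutes $R_+\setminus\{\al\}$. This gives the first two claims, and also
\[
sS(s\xi,s\be)=S(\xi,\be)\setminus\{\al,-s_\be\al\}.
\]
The roots $\al$ and $-s_\be\al$ differ from $\be$, and each lies in $S(\xi,\be)$ exactly when $-s_\be\al\in R(\xi)$.
We claim that this is equivalent to $m_\al(s_\be\xi)<0$, that is, to $(\xi,-s_\be\al)<0$. Indeed, under the last condition
$\al-s_\be\al=\langle\al,\be^\vee\rangle\be$ pairs negatively with $\xi$. So $\langle\al,\be^\vee\rangle>0$, and the root
$-s_\be\al=\langle\al,\be^\vee\rangle\be-\al$ is positive because $\al$ is simple.
\end{proof}

\subsection{Quantum Bruhat graph and alcove paths}\label{paths}
Type $A_{2n}^{(2)}$ is excluded in this subsection. For $\al,\eta\in\Delta_+$ put
\[
b(\al,\eta)=\langle\eta,\al^\vee\rangle\frac{\len(\al)}{\len(\eta)}\in\bZ,\qquad b(\al)=\sum_{\eta\in\Delta_+}b(\al,\eta).
\]
Thus $b(\al)=\langle\al,2\rho^\vee\rangle$ in the twisted types and $b(\al)=\langle2\rho,\al^\vee\rangle$ in the untwisted ones.
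The (twisted) quantum Bruhat graph \cite{BFP,OS} on the set $W$ has an edge $\si\to\si s_\al$ whenever $\ell(\si s_\al)-\ell(\si)$ equals
$1$ (a Bruhat edge) or $1-b(\al)$ (a quantum edge). The first case requires $\si\al>0$ and the second requires $\si\al<0$.
Since $b(\al_i)=2$, the vertices $\si$ and $\si s_i$ are joined in both directions.

\begin{lem}\label{qbg}
Let $\xi\in\si V_-$ and $\al\in\Delta_+$. Then $\be=\widehat{\si\al}$ is an edge root of $\xi$ if and only if $\si\to\si s_\al$ is an edge.
\end{lem}
\begin{proof}
The real roots with $(\xi,\ga)<0$ are $\ga=\si\eta+p\len(\eta)\delta$, where $\eta\in\Delta_+$, $p\in\bZ$. Such a root is positive when
$p\ge[\si\eta<0]$, and $s_\be\ga$ is positive when $p\ge[\si s_\al\eta<0]+[\si\al<0]\,b(\al,\eta)$.
Summing over $p$ and $\eta$ in Lemma \ref{edge}$(ii)$ with $\Phi=R$, we get
$|S(\xi,\be)|=\ell(\si s_\al)-\ell(\si)+[\si\al<0]\,b(\al)$.
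\end{proof}

In all types, the \emph{walls} are the hyperplanes $\langle\xi,\al^\vee\rangle=k$ in $V$, where $\al\in\Delta$, $k\in\bZ$, and $A$ is the alcove
contained in $V_-$ with a vertex at the origin. For $\la\in X_-$ fix any shortest gallery of alcoves
\begin{equation}\label{gallery}
\la+A=A_0,\ A_1,\ \dots,\ A_r=A .
\end{equation}
It stays in $V_-$. Its $j$-th step crosses a wall $\langle\xi,\ga_j^\vee\rangle=-k_j$, with $\ga_j\in\Delta_+$ and $k_j\ge1$, towards the side containing the origin.
Given $\si\in W$ and $J=\{j_1<\dots<j_p\}\subset\{1,\dots,r\}$, put $\si_0=\si$ and $\si_a=\si_{a-1}s_{\ga_{j_a}}$.
We call $J$ a \emph{quantum alcove path} if $\si_0\to\dots\to\si_p$ is a path in the quantum Bruhat graph. Let $\QB(\si,\la)$ be the set of such $J$, and put
\[
\dir(J)=\si_p,\qquad \nu(J)=\sum_{a=1}^p k_{j_a}\,\widehat{\si_{a-1}\ga_{j_a}},\qquad
C_\si^\la=\sum_{J\in\QB(\si,\la)}x^{\si\la+\nu(J)} .
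\]

\begin{thm}[{\cite[Corollary 4.4, Proposition 5.4]{OS}}]\label{OS}
For $\la\in X_-$ one has $E_\la(x,q,0)=C^\la_{\rm id}$ and $E_\la(x,q^{-1},\infty)=w_0C^\la_{w_0}$.
\end{thm}

Here is the dictionary with \cite{OS,FM2}. The gallery $-A_0,\dots,-A_r$ corresponds to a reduced decomposition of the translation $t_\la$.
The associated affine root $\be_j$ has degree $k_j\len(\ga_j)$, and its reflection is $t_{k_j\ga_j}s_{\ga_j}$.
Hence the end of the path has weight $\si\la+\overline{\nu(J)}$, and $\deg\nu(J)$ is the sum of $\deg\be_j$ over the quantum steps.
In \cite{OS} the second formula is a sum over paths from the identity in the reversed graph. Left multiplication by $w_0$ brings it to our form,
because $\ell(w_0\si)=\ell(w_0)-\ell(\si)$.

\subsection{Paths along a ray}\label{rays}
Call $\xi\in V$ \emph{generic} if it is regular and no point of the ray $\bR_{>0}\xi$ lies on two walls. The other points lie in countably many
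linear hyperplanes, so generic points are dense in every wall that misses the origin. For generic $\xi$ put $\xi^-=(1-\varepsilon)\xi$, where $\varepsilon>0$ is
so small that $[\xi^-,\xi)$ meets no wall. Let $\cE(\xi)$ be the set of edge roots $\be$ of $\xi$ with $m_\be(\xi)\in\bZ$. It is empty unless $\xi$ lies on a wall,
and by Lemma \ref{edge}$(i)$ it has at most one element.

We define polynomials $F(\xi)\in\bZ[\widehat Q_+]$ for generic $\xi$ by induction on the number of walls meeting $(0,\xi]$. This number is constant on $W$-orbits.
Near the origin $F=1$. Along a ray $F$ changes only on arrival at a wall, according to the rule
\begin{equation}\label{F}
F(\xi)=F(\xi^-)+\sum_{\be\in\cE(\xi)}x^{m_\be(\xi)\be}F(s_\be\xi^-).
\end{equation}
All inductions on $\xi$ below are of this kind. The group $W^a$ acts on polynomials by $wx^\nu=x^{w\nu}$.

\begin{lem}\label{demazure}
Let $\al$ be a simple affine root and $s=s_\al$. For generic $\xi$ put
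\[
T(\xi)=s\big(F(s\xi)\big)-x^{(\lfloor m_\al(\xi)\rfloor+1)\al}F(s\xi).
\]
If $m_\al(\xi)>0$, then $T(\xi)=(1-x^\al)F(\xi)$.
\end{lem}
\begin{proof}
We begin with an observation. Suppose that $\eta$ lies on no wall, $m_\al(\eta)<0$, and the lemma holds for $s\eta$. Put $m=\lfloor m_\al(s\eta)\rfloor$.
Then $F(s\eta)$ has the form $(sf-x^{(m+1)\al}f)/(1-x^\al)$, so $s$ multiplies it by $x^{-m\al}$. Since $-m=\lfloor m_\al(\eta)\rfloor+1$, we get $T(\eta)=0$.

The lemma is clear near the origin, and both sides change only on arrival at a wall. So let $\xi$ lie on a wall. For $\be\in s\cE(s\xi)$ we have
\begin{equation}\label{floor}
\lfloor m_\al(s_\be\xi^-)\rfloor=\lfloor m_\al(s_\be\xi)\rfloor=\lfloor m_\al(\xi)\rfloor-m_\be(\xi)\langle\be,\al^\vee\rangle .
\end{equation}
The first equality needs comment only if $m_\al(\xi)\in\bZ$. In that case $\bar\be\in\bR\bar\al$ by genericity, so $m_\al(s_\be\xi)$ is a negative integer,
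and multiplication by $1-\varepsilon$ preserves its floor.

Substituting \eqref{F} for $F(s\xi)$ in $T(\xi)$ and using \eqref{floor}, we obtain
\begin{multline*}
T(\xi)=T(\xi^-)+[m_\al(\xi)\in\bZ]\,(1-x^\al)\,x^{m_\al(\xi)\al}F(s\xi^-)\\
+\sum_{\be\in s\cE(s\xi)}x^{m_\be(\xi)\be}\,T(s_\be\xi^-).
\end{multline*}
By induction $T(\xi^-)=(1-x^\al)F(\xi^-)$. By induction and the observation, $T(s_\be\xi^-)$ equals $(1-x^\al)F(s_\be\xi^-)$ if $m_\al(s_\be\xi)>0$ and vanishes otherwise.
By Lemma \ref{edge}$(iii)$ the surviving $\be$ form the set $\cE(\xi)\setminus\{\al\}$, and the middle term is present exactly when $\al\in\cE(\xi)$.
So $T(\xi)$ is $1-x^\al$ times the right hand side of \eqref{F}.
\end{proof}

\begin{prop}\label{limit}
For generic $\xi$ one has, coefficientwise,
\[
\lim_{t\to\infty}F(t\xi)=\prod_{\be\in R(\xi)}(1-x^\be)^{-1}.
\]
\end{prop}
\begin{proof}
We first show by induction that every nonconstant monomial $x^\nu$ of $F(\xi)$ satisfies
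\begin{equation}\label{ball}
0<|\bar\nu|^2\le-2(\xi,\nu),\qquad\text{that is,}\qquad \bar\nu\ne0\ \text{ and }\ |\xi+\bar\nu|\le|\xi| .
\end{equation}
This inequality persists, and becomes strict, when $\xi$ moves outwards along its ray. A new exponent in \eqref{F} is $\nu=m_\be(\xi)\be+\nu'$, where $\nu'$ is an exponent
of $F(s_\be\xi^-)$, and $\xi+\bar\nu=s_\be\xi+\bar\nu'$. If $\nu'=0$, then \eqref{ball} is clear. Otherwise $|\xi+\bar\nu|<|s_\be\xi|=|\xi|$, which also forces $\bar\nu\ne0$.

As $t\to\infty$, the heights of the exponents added to $F$ at $t\xi$ tend to infinity. So the limit $F_\infty(\xi)\in\bZ[[\widehat Q_+]]$ exists.
For a simple root $\al\in R(\xi)$, Lemma \ref{demazure} gives in the limit $(1-x^\al)F_\infty(\xi)=s_\al\big(F_\infty(s_\al\xi)\big)$.
For $w\in W^a$ put $I(w)=\{\be\in R_+:w^{-1}\be<0\}$. Iterating along a reduced decomposition of $w$, we get
\begin{equation}\label{iterate}
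F_\infty(\xi)\prod_{\be\in I(w)}(1-x^\be)=w\big(F_\infty(w^{-1}\xi)\big)\qquad\text{if } I(w)\subset R(\xi).
\end{equation}
The translations $\tau_\mu:\nu\mapsto\nu-(\mu,\nu)\delta$ belong to $W^a$ for all $\mu$ in a lattice spanning $V$. Take such a $\mu$ in the open chamber of $\xi$.
The sets $I(\tau_\mu^j)$, $j\ge1$, increase and exhaust $R(\xi)$. Therefore \eqref{iterate} gives
\[
H:=F_\infty(\xi)\prod_{\be\in R(\xi)}(1-x^\be)=\lim_{j\to\infty}\tau_\mu^j\big(F_\infty(\xi)\big),
\]
and $H$ is $\tau_\mu$-invariant. Its exponents $\nu$ have nonnegative degree, so they satisfy $(\mu,\nu)=0$ for all such $\mu$. Hence $\bar\nu=0$.
On the other hand, \eqref{ball} implies $(\xi,\nu)<0$ for all nonzero exponents of $H$. Thus $H$ equals its constant term, which is $1$.
\end{proof}

\section{Generalized Weyl modules}\label{modules}

\subsection{Real weights and basic properties}

\begin{definition}
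For $\xi\in V$ let $M_\xi$ be the $\fn^{af}$-module with one generator $v$ and the relations
\[
\fh_{k\delta}v=0\ \ (k\ge1),\qquad e_\be^{\,p}v=0\ \ \big(\be\in R_+,\ p\in\bZ,\ p>\max(0,m_\be(\xi))\big).
\]
It is graded by $\widehat Q_+$, with $v$ in degree zero. We denote its character for this grading by $\chi(\xi)\in\bZ[[\widehat Q_+]]$.
\end{definition}

The module $M_\xi$ depends only on the face of the arrangement of walls that contains $\xi$. In particular, we may write $M_B$ for an alcove $B$.
Also $M_\xi=M_{(1+\varepsilon)\xi}$ for small $\varepsilon>0$, and $M_\xi=\bC$ near the origin. Comparing the relations, we see that
\begin{equation}\label{vertex}
M_{\si(\la+A)}=M_{\si\la}\qquad(\la\in X_-,\ \si\in W).
\end{equation}
The next two lemmas are proved in Section \ref{low}.

\begin{lem}\label{rank1}
Let $\be$ be a minimal root and $m\in\bZ_{\ge0}$. Let $v$ be a vector of an $\fn^{af}$-module which is killed by $e_\be^{m+1}$ and by the root spaces of
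all roots $c\be+d\delta$ with $c\le0<d$. Let $y$ be a product of root vectors, real or imaginary, for positive roots in $\bR\be+\bR\delta$. If $y$ has weight
$c\be+d\delta$ with $d>0$, then $yv=0$ unless $0<c<m$.
\end{lem}

\begin{lem}\label{rank2}
Let $\xi$ be regular and lie on exactly one wall. Let $\be\in R(\xi)$ be a minimal root with $k=m_\be(\xi)\in\bZ$, and put $v'=e_\be^kv\in M_\xi$.

$(i)$ If $\ga\in R_+$ and $\bar\ga\notin\bR\bar\be$, then $e_\ga^{\,p}v'=0$ for $p>\max(0,m_\ga(s_\be\xi))$.

$(ii)$ If $\be$ is not an edge root of $\xi$, then $v'=0$.
\end{lem}

For integral weights we recover the Weyl modules.

\begin{lem}\label{integral}
$(i)$ Outside type $A_{2n}^{(2)}$ one has $M_\mu=W_\mu$ for $\mu\in X$.

$(ii)$ In all types $\dim M_{-\la}=\dim W(\la)$ for $\la\in X_+$.
\end{lem}
\begin{proof}
$(i)$ We check in $W_\mu$ the relations for the roots $\widehat\al+k\delta$, $k>0$. If $m_\al(\mu)\le0$, they hold because
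$e_{\widehat\al+k\delta}\in[\fh_{k\delta},e_{\widehat\al}]$. If $m_\al(\mu)>0$, the previous case applies to $-\al$, and the relations follow from Lemma \ref{rank1}.

$(ii)$ Twist $W(\la)$ by a graded automorphism of $\fg^{af}_{\ge0}$ acting as $-1$ on $\fh$ (in the twisted types, a lift of $w_0$). We get a quotient $W'$ of the module $L$
generated by a vector $v$ of weight $-\la$, subject only to being killed by $\fh_{k\delta}$ and by the $e_\be$ with $\bar\be$ negative.
(In type $A_{2n}^{(2)}$ we use here that $e_{2\al+k\delta}$ is proportional to $[e_\al,e_{\al+k\delta}]$.)
The weight vectors $e_{\al_i}^{\langle\la,\al_i^\vee\rangle+1}v\in L$ are killed by $\fn_-$. So the $\fn^{af}$-submodule $K$ generated by them is $\fg^{af}_{\ge0}$-stable.
The vector $v$ generates a finite-dimensional $\fg_0$-submodule of $L/K$, whence $L/K=W'$.
By the PBW theorem, $L/K$ is defined over $\fn^{af}$ by some of the relations of $M_{-\la}$. By Lemma \ref{rank1}, all these relations hold in $W'$. So $W'\simeq M_{-\la}$.
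\end{proof}

\subsection{Wall crossing}

\begin{thm}\label{wall}
Let $\xi$ be generic. If $\cE(\xi)=\emptyset$, then $M_\xi=M_{\xi^-}$. If $\cE(\xi)=\{\be\}$, then there is an exact sequence
\[
0\to M_{s_\be\xi^-}\to M_\xi\to M_{\xi^-}\to0,
\]
whose first map sends the generator to $e_\be^{m_\be(\xi)}v$. Moreover $\chi(\xi)=F(\xi)$, so $M_\xi$ is finite-dimensional.
\end{thm}
\begin{proof}
The kernel of the surjection $M_\xi\to M_{\xi^-}$ is generated by the vectors $e_\ga^{m_\ga(\xi)}v$ with $\ga\in R(\xi)$ and $m_\ga(\xi)\in\bZ$.
By genericity, all such $\ga$ have the form $c\be+d\delta$ for one minimal root $\be\in R(\xi)$, and $c\,m_\ga(\xi)=m_\be(\xi)$.
The vectors with $d>0$ vanish by Lemma \ref{rank1} with $m=\lfloor m_\be(\xi)\rfloor$. So the kernel is zero unless $k=m_\be(\xi)$ is an integer, and then it is generated by $v'=e_\be^kv$.
By Lemma \ref{rank2}$(ii)$ it is zero unless $\be\in\cE(\xi)$.

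Let $\be\in\cE(\xi)$. We check that $v'$ satisfies the relations of $M_{s_\be\xi^-}$.
If $\bar\ga\notin\bR\bar\be$, then $m_\ga(s_\be\xi)\notin\bZ$, so the relation for $\ga$ is Lemma \ref{rank2}$(i)$. Clearly $e_\be v'=0$.
There remain the roots $\ga=c\be+d\delta$ with $d>0$, and we apply Lemma \ref{rank1} with $m=k$.
If $c\ge0$, the root space kills $v'$ because $k+c\ge k$. If $c<0$, we need $e_\ga^{\,p}v'=0$ for $p\ge m_\ga(s_\be\xi)=-k/c$, and this holds because $k+pc\le0$.

We have obtained the sequence, except that its first map may have a kernel. Let $\chi'(\xi)$ be the character of this kernel, and put $D=F-\chi$.
Then $D=0$ near the origin, and along a ray $D$ changes only by the rule
\[
D(\xi)=D(\xi^-)+\sum_{\be\in\cE(\xi)}x^{m_\be(\xi)\be}\big(D(s_\be\xi^-)+\chi'(\xi)\big).
\]
By induction, the coefficients of $D(t\xi)$ are nonnegative and nondecreasing in $t$.

Let $\mathfrak m\subset\fn^{af}$ be the subalgebra spanned by the root spaces of the positive roots $\nu$, real or imaginary, with $(\xi,\nu)\ge0$. Then $M_{t\xi}$ is the quotient of
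$\U(\fn^{af})/\U(\fn^{af})\mathfrak m$ by relations whose heights tend to infinity with $t$. By the PBW theorem, $\chi(t\xi)$ tends to $\prod_{\be\in R(\xi)}(1-x^\be)^{-1}$.
Proposition \ref{limit} now gives $D(t\xi)\to0$. Hence $D=0$ and $\chi'=0$.
\end{proof}

\subsection{The decomposition procedure}\label{decomposition}
Type $A_{2n}^{(2)}$ is excluded in this subsection.

\begin{cor}\label{step}
Let $B,B'\subset V_-$ be adjacent alcoves separated by the wall $\langle\xi,\ga^\vee\rangle=-k$, where $\ga\in\Delta_+$ and $B'$ is on the side of the origin.
If $\si\to\si s_\ga$ is an edge of the quantum Bruhat graph, then there is an exact sequence
\[
0\to M_{\si s_\ga B'}\to M_{\si B}\to M_{\si B'}\to0,
\]
whose first map raises the grading by $k\,\widehat{\si\ga}$. Otherwise $M_{\si B}=M_{\si B'}$.
\end{cor}
\begin{proof}
Take a generic point $\xi$ of the common facet. Then $(1+\varepsilon)\xi\in B$ and $\xi^-\in B'$. Apply Theorem \ref{wall} and Lemma \ref{qbg} to $\si\xi$.
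\end{proof}

\begin{thm}\label{filtration}
Let $\la,\mu\in X_-$ and $\si\in W$. Then $W_{\si(\la+\mu)}$ has a filtration with subquotients $W_{\dir(J)\mu}$, one for each $J\in\QB(\si,\la)$.
Moreover $\ch W_{\si\la}=C_\si^\la$.
\end{thm}
\begin{proof}
Translate the gallery \eqref{gallery} by $\mu$. It stays in $V_-$, and its $j$-th step crosses a wall orthogonal to $\ga_j$ towards the origin.
Start with $W_{\si(\la+\mu)}=M_{\si(\mu+A_0)}$, see \eqref{vertex}. At the $j$-th step apply Corollary \ref{step} to each subquotient $M_{\kappa(\mu+A_{j-1})}$ obtained so far.
It is replaced by $M_{\kappa(\mu+A_j)}$ and, if $\kappa\to\kappa s_{\ga_j}$ is an edge, also by $M_{\kappa s_{\ga_j}(\mu+A_j)}$.
After $r$ steps the subquotients are $M_{\dir(J)(\mu+A)}=W_{\dir(J)\mu}$, $J\in\QB(\si,\la)$. For $\mu=0$ they are one-dimensional and lie in the degrees $\nu(J)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
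(1) It is enough to compare $W_{\si\la}$ with $W_{\si s_i\la}$. They coincide if $\langle\la,\al_i^\vee\rangle=0$. Otherwise Corollary \ref{step} applies to
$B=\la+A$, $B'=\la+s_iA$ and $\ga=\al_i$. Both $\si\to\si s_i$ and $\si s_i\to\si$ are edges, so
\[
\dim W_{\si\la}=\dim M_{\si B'}+\dim M_{\si s_iB'}=\dim W_{\si s_i\la}.
\]

(2) By Theorems \ref{filtration} and \ref{OS}, $\ch W_{w_0\la}=C^\la_{w_0}=w_0E_\la(x,q^{-1},\infty)$.

(3) Apply Theorem \ref{filtration} to the antidominant weights $-\om_i$ and $\la+\om_i$. The number of subquotients is
\[
|\QB(\si,-\om_i)|=\dim W_{-\si\om_i}=\dim W_{-\om_i}=\dim W(\om_i),
\]
by Theorem \ref{filtration}, part (1) and Lemma \ref{integral}.
\end{proof}

\subsection{Mixed type}
In type $A_{2n}^{(2)}$ we put $W_\mu=M_\mu$. By Lemma \ref{rank1} this is the module of \cite[\S2.2]{FM2}, with the convention of \cite[\S3.1]{FM2} that
the generator is killed by all $e_\be$ with $(\mu,\be)\ge0$.
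Let $X'\subset X$ consist of the weights which are even on the coroots of the short roots. It has the basis $\om_i'=\epsilon_1+\dots+\epsilon_i$, $1\le i\le n$,
in the standard coordinates for $B_n$. Thus $\om'_i=\om_i$ for $i<n$ and $\om_n'=2\om_n$.

\begin{thm}
In type $A_{2n}^{(2)}$, parts $(1)$ and $(3)$ of Theorem A hold for $\la\in X'\cap X_-$, with $\om_i'$ in place of $\om_i$ and with the paths described below.
Moreover $\dim W(\om'_i)=\binom{2n+1}{i}$, and \eqref{A2dim} holds.
\end{thm}
\begin{proof}
Take the statement of Lemma \ref{qbg} as the definition of the edges. Theorem \ref{wall} gives Corollary \ref{step} with one change.
If $\si\ga$ is short and negative, then $m_{\widehat{\si\ga}}$ equals $k/2$ on the wall, so the edge is used only for even $k$, and the shift is $(k/2)\widehat{\si\ga}$.
We impose the same parity condition on $k_j$ in the definition of $\QB(\si,\la)$. Translations by $X'$ preserve it, so the filtration of Theorem \ref{filtration} exists for $\mu\in X'$.

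The edges $\si\to\si s_i$ still exist. Indeed, let $\xi\in\si V_-$ and $\ga\in S(\xi,\widehat{\si\al_i})$. Then $\si^{-1}\bar\ga$ is a positive multiple of a positive root made negative by $s_i$,
that is, of $\al_i$. So $\ga=\widehat{\si\al_i}$ by Lemma \ref{edge}$(i)$. For $\la\in X'$ the parity condition holds on all walls through $\la$. Hence the proofs of (1) and (3) apply unchanged.
They reduce \eqref{A2dim} to the computation of $\dim W(\om_i')$.

The degree zero part of $W(\om'_i)$ is the irreducible $\fg_0$-module $\Lambda^i\bC^{2n+1}$. The $\fg_0$-module $\fg(1)$ is irreducible with lowest vector $e_{\delta-2\epsilon_1}$.
A tensor product of two irreducible modules is generated by the product of a lowest and a highest vector. So the degree one part is generated over $\fg_0$ by $e_{\delta-2\epsilon_1}v$.
The weight of this vector is $W$-conjugate to $\om_i'$, which by the PBW theorem occurs only in degree zero. Hence the degree one part vanishes.
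So do the higher parts, since $\fg(1)$ generates $\bigoplus_{k>0}\fg(k)$.
\end{proof}

\section{Low rank cases}\label{low}

\subsection{Rank one}
\begin{proof}[Proof of Lemma \ref{rank1}]
Let $\fu$ be the sum of the root spaces of the roots $c\be+d\delta$ with $d>0$, and let $\fu'\subset\fu$ be the part with $c\le0$.
The algebra $\fl=\bC e_\be+\bC h+\bC e_{-\be}\simeq\mathfrak{sl}_2$, where $h=\be^\vee$, normalizes $\fu$. By \eqref{minimal}, $y\in\U(\bC e_\be+\fu)$.

Let $L$ be the $(\fl\ltimes\fu)$-module with one generator $v_0$ and the relations $hv_0=-mv_0$, $e_{-\be}v_0=0$, $\fu'v_0=0$.
By the PBW theorem, it is defined over $\bC e_\be+\fu$ by the relation $\fu'v_0=0$ alone. The eigenvector $e_\be^{m+1}v_0$ of $h$ is killed by $e_{-\be}$, so the
$(\bC e_\be+\fu)$-submodule $K$ generated by it is $\fl$-stable. There is a $(\bC e_\be+\fu)$-linear map from $L/K$ sending $v_0$ to $v$, so we may work in $L/K$.

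The module $L/K$ is graded by $d$, and its graded pieces are finite-dimensional $\fl$-modules. On vectors of degree $c\be+d\delta$ the element $h$ acts by $2c-m$.
By the PBW theorem $c>0$ whenever $d>0$. So in a piece with $d>0$ all eigenvalues of $h$ exceed $-m$. By symmetry they are less than $m$, which means $c<m$.
\end{proof}

\subsection{Rank two}
Let $\be,\ga$ be real roots with $\bar\be,\bar\ga$ linearly independent. The inner product is positive definite on the plane $\bR\be+\bR\ga$. So the roots in this plane form a finite
reduced root system $\Phi$, and their root vectors generate a semisimple Lie algebra. Let $G$ be the corresponding simply connected group, and let $N\subset G$ be the maximal unipotent
subgroup with the roots $\Phi_+=\Phi\cap R_+$. For regular $\xi$ put $\Phi(\xi)=\Phi\cap R(\xi)$. By Lemma \ref{edge}$(ii)$,
\begin{equation}\label{length}
|S(\xi,\eta)\cap\Phi|=|\Phi(\xi)|-|\Phi(s_\eta\xi)|\qquad(\eta\in\Phi(\xi)).
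\end{equation}
We call $\eta\in\Phi(\xi)$ a \emph{cover} if this number is $1$.

Suppose that $\xi\in X\otimes\mathbb Q$, and choose an integer $a>0$ such that $a\xi$ is integral on the coroots of $\Phi$. Let $u$ be an extremal vector of weight $a\xi$ in an irreducible
finite-dimensional $G$-module $L$. For $\eta\in\Phi_+$ the polynomial $\exp(te_\eta)u$ has degree $a\max(0,m_\eta(\xi))$ in $t$.
For $\eta\in\Phi(\xi)$ its leading coefficient $u_\eta$ is an extremal vector of weight $as_\eta\xi$. We fix Hermitian norms on all finite-dimensional spaces.

\begin{prop}\label{growth}
Let $v$ be a vector of a finite-dimensional rational $N$-module. Suppose that $e_\eta v=0$ for $\eta\in\Phi_+\setminus\Phi(\xi)$, and that $e_\eta^{\,p}v=0$ for all covers $\eta$ and all
$p>m_\eta(\xi)$. Then the function $\|gv\|^a/\|gu\|$ is bounded on $N$.
\end{prop}
\begin{proof}
Since $\xi$ is regular, the orbit $G[u]\subset\mathbb P(L)$ is the flag variety of $G$. The orbit $N[u]$ is a Bruhat cell of dimension $|\Phi(\xi)|$. Its closure $Y$ is a finite union of cells,
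and those of codimension one are $N[u_\eta]$, where $\eta$ is a cover. Being a Schubert variety, $Y$ is normal \cite[Theorem 3.2.2]{BK}.

The stabilizer of $[u]$ in $N$ is generated by the root subgroups for $\Phi_+\setminus\Phi(\xi)$, so it fixes both $u$ and $v$. Hence, for any linear form $\varphi$, the rule
$gu\mapsto\varphi(gv)^a$ defines a linear function on each line $\bC gu$, that is, a regular section $f$ of $\mathcal O(1)$ over $N[u]$. Its norm at $g[u]$ is $|\varphi(gv)|^a/\|gu\|$.

Let $\eta$ be a cover and $g\in N$. As $t\to\infty$, the point $g\exp(te_\eta)[u]$ tends to $g[u_\eta]$. Along this curve the denominator of $|f|$ has exact order $|t|^{am_\eta(\xi)}$,
and the numerator has at most this order. So $|f|$ stays bounded along a curve ending at any given point of $N[u_\eta]$. If $f$ had a pole along this cell, then $|f|$ would tend to infinity
at its general point. Thus $f$ has no poles in codimension one, and by normality it is regular on $Y$. Since $Y$ is compact, $|f|$ is bounded. It remains to let $\varphi$ run over a basis.
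\end{proof}

\begin{rem}\label{normal}
One can pass to the normalization of $Y$ in the last step. Then one needs only Chevalley's observation that $Y$ is smooth along $N[u_\eta]$. It holds because, in the standard affine chart at $[u_\eta]$,
the variety $Y$ is the product of this cell and an irreducible curve. The curve contains, and therefore equals, the affine line $\exp(\bC e_{-\eta})[u_\eta]$.
\end{rem}

\begin{proof}[Proof of Lemma \ref{rank2}]
The statement depends only on the face containing $\xi$, so we may assume that $\xi$ is rational. For any $\Phi$ as above, the space $\U(\operatorname{Lie}N)v\subset M_\xi$ is graded.
It is finite-dimensional by the PBW theorem, because a power of each root vector kills $v$. So it is a rational $N$-module, and Proposition \ref{growth} applies to $v$.

$(i)$ Take $\Phi$ in the plane of $\be$ and $\ga$. In the inequality $\|gv\|^a\le{\rm const}\cdot\|gu\|$ replace $g$ by $g\exp(te_\be)$, divide by $|t|^{ak}$ and let $t\to\infty$. The result is
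\[
\|gv'\|^a\le{\rm const}\cdot\|gu_\be\|\qquad(g\in N).
\]
Now put $g=\exp(te_\ga)$. The polynomial $gu_\be$ has degree $a\max(0,m_\ga(s_\be\xi))$. Hence $gv'$ has degree at most $\max(0,m_\ga(s_\be\xi))$, as required.

$(ii)$ Choose $\ga\in S(\xi,\be)\setminus\{\be\}$. By Lemma \ref{edge}$(i)$ we can again take $\Phi$ in the plane of $\be$ and $\ga$, and by \eqref{length} the root $\be$ is not a cover.
Since $\xi$ lies on only one wall, $m_\eta(\xi)\notin\bZ$ for all covers $\eta$. Therefore $v$ also satisfies the hypotheses of Proposition \ref{growth} for the weight $(1-\varepsilon)\xi$,
where $\varepsilon>0$ is small and rational. Taking $g=\exp(te_\be)$, we find that the polynomial $gv$ has degree at most $(1-\varepsilon)k<k$. Thus $e_\be^kv=0$.
\end{proof}

\begin{thebibliography}{LNSSS2}

\bibitem[BFP]{BFP} F.~Brenti, S.~Fomin, A.~Postnikov, {\it Mixed Bruhat operators and Yang--Baxter equations for Weyl groups},
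Internat. Math. Res. Notices 1999, no. 8, 419--441.

\bibitem[BK]{BK} M.~Brion, S.~Kumar, {\it Frobenius splitting methods in geometry and representation theory},
Progress in Mathematics 231, Birkh\"auser, Boston, 2005.

\bibitem[CFS]{CFS} V.~Chari, G.~Fourier, P.~Senesi, {\it Weyl modules for the twisted loop algebras}, J. Algebra 319 (2008), 5016--5038.

\bibitem[CL]{CL} V.~Chari, S.~Loktev, {\it Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$},
Adv. Math. 207 (2006), 928--960.

\bibitem[CFL]{CFL} R.~Chiriv\`\i, X.~Fang, P.~Littelmann, {\it Seshadri stratifications and standard monomial theory},
Invent. Math. 234 (2023), 489--572.

\bibitem[FM1]{FM1} E.~Feigin, I.~Makedonskyi, {\it Generalized Weyl modules, alcove paths and Macdonald polynomials}, arXiv:1512.03254.

\bibitem[FM2]{FM2} E.~Feigin, I.~Makedonskyi, {\it Generalized Weyl modules for twisted current algebras}, arXiv:1606.05219.

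\bibitem[FK]{FK} G.~Fourier, D.~Kus, {\it Demazure modules and Weyl modules: the twisted current case},
Trans. Amer. Math. Soc. 365 (2013), 6037--6064.

\bibitem[FL]{FL} G.~Fourier, P.~Littelmann, {\it Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions},
Adv. Math. 211 (2007), 566--593.

\bibitem[I]{I} B.~Ion, {\it Nonsymmetric Macdonald polynomials and Demazure characters}, Duke Math. J. 116 (2003), 299--318.

\bibitem[J]{J} A.~Joseph, {\it On the Demazure character formula}, Ann. Sci. \'Ecole Norm. Sup. (4) 18 (1985), 389--419.

\bibitem[Kac]{Kac} V.~Kac, {\it Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem[Kat]{Kat} S.~Kato, {\it Demazure character formula for semi-infinite flag varieties}, arXiv:1605.04953.

\bibitem[LNSSS1]{LNSSS1} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling, M.~Shimozono,
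{\it A uniform model for Kirillov--Reshetikhin crystals I: Lifting the parabolic quantum Bruhat graph}, Int. Math. Res. Not. 2015, 1848--1901.

\bibitem[LNSSS2]{LNSSS2} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling, M.~Shimozono,
{\it A uniform model for Kirillov--Reshetikhin crystals II. Alcove model, path model, and $P=X$}, arXiv:1402.2203.

\bibitem[Li]{Li} P.~Littelmann, {\it A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994), 329--346.

\bibitem[No]{No} F.~Nomoto, {\it Generalized Weyl modules and Demazure submodules of level-zero extremal weight modules}, arXiv:1701.08377.

\bibitem[OS]{OS} D.~Orr, M.~Shimozono, {\it Specializations of nonsymmetric Macdonald--Koornwinder polynomials},
J. Algebraic Combin. 47 (2018), 91--127; numbering as in arXiv:1310.0279.

\bibitem[P]{P} P.~Polo, {\it Vari\'et\'es de Schubert et excellentes filtrations}, Ast\'erisque 173--174 (1989), 281--311.

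\end{thebibliography}
\end{document}
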